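\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gK}{\mathfrak K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\sh}{\mathsf h}
\newcommand{\sw}{\mathsf w}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}

\title{On the $R$-matrix method for atoms and molecules:\\
Convergence above the ionization threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
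We prove that the $R$-matrix method converges to the exact Coulomb scattering theory of an atom or a molecule with fixed nuclei when the radius of the internal region tends to infinity. The number of electrons and the energy range are arbitrary, and convergence holds in mean square over the energy. Elastic and excitation amplitudes and inclusive ionization probabilities always converge. After removal of an explicit divergent phase so do the fully differential amplitudes for single and multiple ionization, provided no residual ion has an eigenvalue at a threshold. This condition always holds for up to three electrons. In particular, Bray's step function hypothesis is proved for box-based close coupling.
\end{abstract}

\section{Introduction}

The $R$-matrix method goes back to Kapur and Peierls \cite{KP} and to Wigner and Eisenbud \cite{WE}, who designed it for nuclear reactions. Today it is a standard tool for computing collisions of electrons with atoms, ions and molecules, see \cite{Bu}. A mathematical foundation for systems with finitely many channels was laid by Behrndt, Neidhardt, Racec, Racec and Wulf \cite{BNRRW}. They expressed the scattering matrix of two coupled symmetric operators with finite deficiency indices through the eigenvalues and eigenfunctions of an internal Hamiltonian.

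For one particle on a line the division into an internal and an external system is exact. For several electrons it is an approximation. One fixes a ball of radius $a$ and allows at most one electron to be outside. The remaining electrons form a target with discrete spectrum, whose eigenfunctions are called pseudostates. Such a target cannot be ionized. Nevertheless the method is used with great success above the ionization threshold, where the excitation of pseudostates is interpreted as ionization. This is the principle of the convergent close-coupling method \cite{BS}, of its box-based version \cite{BBS}, and of the $R$-matrix method with pseudostates \cite{BHSBB,ZB}.

Whether this procedure converges, and to what, has been disputed. For hydrogen the true ionization cross section is symmetric in the momenta of the two electrons, and the computed one is not. Bray \cite{Br1,Br2} conjectured that the limit is a step function: the true cross section where the external electron is the faster one, and zero elsewhere. Bencze and Chandler \cite{BC} argued that the limit has to be symmetric. Shablov, Bilyk and Popov \cite{SBP}, neglecting exchange, argued that the amplitudes cannot converge to the physical ones. Formal arguments and model calculations supporting the step were given in \cite{St,RMIB}. Zatsarinny and Bartschat \cite{ZB} extracted fully differential amplitudes by an ansatz which projects the pseudostates onto continuum states, see also \cite{Bea}. The rigorous approximation theory in \cite{CG} concerns short-range forces and schemes which retain the breakup channels. To our knowledge convergence above the ionization threshold has not been proved before, even for elastic scattering by hydrogen.

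The aim of this paper is to prove convergence for every atom and every molecule with fixed nuclei. Let $S$ be the exact scattering operator and $S_a$ that of the truncated system. In the external region we either keep the full Coulomb interaction, as in close-coupling calculations, or only its monopole part, as Wigner and Eisenbud did. In both cases the main result, Theorem~\ref{main}, reads
\[
 e^{\ii\Theta_a}(\cF^+)^*\,S_a\,\cF^-e^{\ii\Theta_a}\longrightarrow S
 \qquad\text{strongly as }a\to\infty .
\]
The isometries $\cF^\pm$ do not depend on $a$. They declare the \emph{fastest} free electron to be the external one and put the others into an exact state of the target. The phase $\Theta_a$ is explicit. It vanishes in channels with one free electron and diverges like $\log a$ in all others. Hence the limit is the step function predicted by Bray, and the projection ansatz, applied to wave packets, gives the correct cross sections, although the ionization amplitudes themselves have no strong limit. A similar divergent phase is known from the screening of Coulomb potentials \cite{Do}. Theorem~\ref{main} needs some decay of the bound states of the residual ions, which can fail only for an eigenvalue at a threshold, and never fails for hydrogen, helium or $\mathrm H_2$ as the target. No assumption is needed for elastic scattering, excitation, and the joint distribution of the external momentum and the target energy, see Theorem~\ref{incl}.

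The proof follows a wave packet over times of order $a$. The fastest electron leaves the ball before any other electron touches the wall, and this produces the step. The main difficulty comes afterwards. The other electrons are reflected and return to the ion while the multipole field of the external electron still acts on them with an effect of order one. If they were scattered again, this would falsify their angular distribution. They are not, and the reason is the divergent Coulomb phase: it gives them angular momenta of order $\log a$, so that they miss the ion.

We do not obtain convergence at each single energy, nor a rate, and we do not treat the Laguerre bases for which Bray first stated his hypothesis.

Section~\ref{s2} introduces the exact and the truncated systems. Section~\ref{s3} deals with the fastest electron and Section~\ref{s4} with the confined ones. The convergence theorems are proved in Section~\ref{s5}. In the last section we pass to finitely many channels, which connects the results with the series of \cite{BNRRW}, and specialize to two electrons.

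\section{Coulomb systems and their truncations}\label{s2}

\subsection{Channels and wave operators}

Let $N\ge2$, $V(y)=-\sum_n Z_n|y-R_n|^{-1}$ with finitely many $Z_n>0$ and $R_n\in\R^3$, and $Z=\sum Z_n$. For $K\subseteq\{1,\dots,N\}$ put
\[
 H^K=\sum_{i\in K}\bigl(-\tfrac12\Delta_i+V(x_i)\bigr)+\sum_{i,l\in K,\ i<l}|x_i-x_l|^{-1}
 \quad\text{in }L^2(\R^{3|K|}),
\]
with $H^\emptyset=0$ in $\mathbb C$, and let $H=H^{\{1,\dots,N\}}$. All constructions below respect permutations of the electrons, so the results restrict to fermions with spin.

A \emph{channel} $\alpha=(J,u)$ consists of a nonempty set $J$ of free electrons and a member $u$ of a fixed maximal orthonormal system of real eigenfunctions of $H^K$, where $K$ is the complement of $J$. We write $H^Ku=\ep_\alpha u$, $Z_\alpha=Z-|K|$ and
\begin{equation}\label{eta}
 \eta_\alpha(k)=\sum_{i,l\in J,\ i<l}|k_i-k_l|^{-1}-Z_\alpha\sum_{i\in J}|k_i|^{-1}.
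\end{equation}
The unitary operators $(M_tg)(x)=(\ii t)^{-d/2}e^{\ii|x|^2/2t}g(x/t)$ in $L^2(\R^d)$, $t>0$, satisfy the well-known identity
\begin{equation}\label{lens}
 \bigl(\ii\partial_t+\tfrac12\Delta_x\bigr)M_t=M_t\bigl(\ii\partial_t+\tfrac1{2t^2}\Delta_k\bigr).
\end{equation}
We use asymptotic completeness in the following form, see \cite{De} and also \cite[Section 1.1]{Sk}.

\begin{thm}[Derezi\'nski]\label{ac}
For every channel and $g\in L^2(\R^{3|J|})$ the limit
\[
 W^+_\alpha g=\lim_{t\to\infty}e^{\ii tH}e^{-\ii t\ep_\alpha}\,u\otimes M_t\bigl(e^{-\ii\eta_\alpha\log t}g\bigr)
\]
exists. The sum $W^+$ of these operators maps $\gM=\bigoplus_\alpha L^2(\R^{3|J|})$ unitarily onto the continuous subspace of $H$, and intertwines $H$ with multiplication by the energy $E=\ep_\alpha+|k|^2/2$.
\end{thm}

These are Dollard's wave operators, written with the large time asymptotics $M_t$ of the free evolution. There are no further channels, since by the virial theorem electrons do not bind each other. The operator $W^-$ is obtained from $W^+$ by time reversal, that is, by $\psi\mapsto\overline\psi$ and $g(k)\mapsto\overline{g(-k)}$. The scattering operator $S=(W^+)^*W^-$ is unitary in $\gM$.

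Recall that the thresholds of $H^K$ are the eigenvalues of the $H^{K'}$ with $K'\subsetneq K$. By \cite{PSS} the thresholds and eigenvalues form a closed countable set, and off this set $\langle x\rangle^{-1}(H^K-\lambda\mp\ii\varepsilon)^{-1}\langle x\rangle^{-1}$ converges in norm as $\varepsilon\downarrow0$, locally uniformly in $\lambda$.

\begin{defn}
A channel is \emph{regular} if $|J|=1$ or $\langle x\rangle^3u\in L^2$. The sum of the regular summands of $\gM$ is denoted by $\gM_{\rm reg}$.
\end{defn}

Eigenfunctions at non-threshold eigenvalues decay exponentially \cite{FH}. Thus $\gM_{\rm reg}=\gM$ unless some $H^K$ with $|K|\le N-2$ has an eigenvalue at one of its thresholds. For $N\le3$ this does not happen, because zero is not an eigenvalue of $-\frac12\Delta+V$, see \cite{FS}.

If $\langle x\rangle^3u\in L^2$, then $X(y,x_K)=V(y)+\sum_{l\in K}|y-x_l|^{-1}+Z_\alpha/|y|$ satisfies
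\begin{equation}\label{X}
 \|\langle x_K\rangle X(y,\cdot)u\|\le C\langle y\rangle^{-2}\bigl(1+|y|^{-1}+|V(y)|\bigr).
\end{equation}
Indeed, $\langle x\rangle^3u\in H^1$ by the eigenvalue equation, and it suffices to combine Hardy's inequality with $\bigl||y-x|^{-1}-|y|^{-1}\bigr|\le|x||y|^{-2}(1+|x|/|y-x|)$.

When an electron $j$ is singled out, $x'$ denotes the other positions and $h=H^{\{1,\dots,N\}\setminus\{j\}}$ the \emph{target}. If $j\in J$, we put $I=J\setminus\{j\}$ and $k'=(k_i)_{i\in I}$. For $I\ne\emptyset$ the pair $(I,u)$ is a channel of $h$, with wave operators $w^\pm_{\alpha,j}$. For $I=\emptyset$ we set $w^\pm_{\alpha,j}c=cu$, $c\in\mathbb C$. Let $\eta'$ be given by \eqref{eta} with $I$ in place of $J$, and let $z=Z-N+1$ be the charge of the target. Then
\begin{equation}\label{b}
 \eta_\alpha=\eta'-\frac z{|k_j|}+b,\qquad b=\sum_{i\in I}\Bigl(\frac1{|k_j-k_i|}-\frac1{|k_j|}\Bigr).
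\end{equation}
We define isometries $\cF^\pm$ from $\gM$ into $\gK=\bigoplus_{j=1}^NL^2\bigl(\R^3;L^2(\R^{3N-3})\bigr)$ by
\[
 (\cF^\pm g)_j(k_j)=\sum_{\alpha:\,j\in J}w^\pm_{\alpha,j}\Bigl(g_\alpha(k_j,\cdot)\prod_{i\in I}1_{|k_i|<|k_j|}\Bigr).
\]
Thus $\|(\cF^\pm g)_j(k)\|^2$ is the probability density for electron $j$ to be the fastest and to have momentum $k$.

\subsection{Internal and external regions}

Let $B_a=\{y\in\R^3:|y|<a\}$, where $a\ge3+2\max|R_n|$, and
\[
 \Omega_a=\{x\in\R^{3N}:\ x_i\in B_a\text{ for all but at most one }i\}.
\]
Up to a null set, $\Omega_a$ consists of the internal region $B_a^N$ and $N$ external regions $|x_j|>a$. In the $j$-th of these $H$ acts as $h-\frac12\Delta_j-z/|x_j|+Y(x_j,x')$, where
\[
 Y(y,x')=V(y)+\sum_{i\ne j}|y-x_i|^{-1}+z/|y|
\]
is the multipole interaction. For $\delta>0$ and every multi-index $\mu$,
\begin{equation}\label{Y}
 |\partial_y^\mu Y|\le C_{\mu,\delta}\,a|y|^{-2-|\mu|}
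 \quad\text{if }|x_i|\le a\le|y|\text{ and }(1+\delta)|x_i|\le|y|,\ i\ne j.
\end{equation}

\begin{defn}
Fix $\theta\in\{0,1\}$. The \emph{truncated Hamiltonian} $H_a$ is the Dirichlet realization in $L^2(\Omega_a)$ of $H$, with $Y$ replaced by $\theta Y$ in the external regions. The Dirichlet realization of $h$ in $L^2(B_a^{N-1})$ is denoted by $h_a$. Its orthonormal eigenfunctions $\phi_n$, with eigenvalues $\ep_n$, are the \emph{pseudostates}.
\end{defn}

The case $\theta=1$ is box-based close coupling with all pseudostates included. The case $\theta=0$ is the model of Wigner and Eisenbud, with uncoupled external channels. Functions on subdomains are always extended by zero, and bounded operators on a subdomain act after restriction. For $G\in\gK$ put
\begin{equation}\label{Wa}
 W_a^+G=\lim_{t\to\infty}e^{\ii tH_a}\sum_{j=1}^NM_t\bigl(e^{-\ii th_a}e^{\ii z\log t/|k|}G_j\bigr),
\end{equation}
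where $M_t$ acts in the $j$-th variable. The limit exists by Cook's argument: for $G_j=f\otimes\phi_n$ with $f\in C_c^\infty(\R^3\setminus\{0\})$ the $t$-derivative is $O(t^{-2}\log^2t)$ by \eqref{lens} and \eqref{Y}. The operator $W_a^+$ is a partial isometry, whose initial space consists of the $G$ with values in $L^2(B_a^{N-1})$. As usual it intertwines $H_a$ with $|k|^2/2+h_a$. We define $W_a^-$ by time reversal and set
\[
 S_a=(W_a^+)^*W_a^-,\qquad T_a=(W_a^+)^*W^+ .
\]

\subsection{Comparison of evolutions}

We write $\psi_a\simeq\psi_a'$ if $\|\psi_a-\psi'_a\|\to0$ as $a\to\infty$. For a multiplier $\chi$ we put $\chi_a(x)=\chi(x/a)$. A bounded family $\psi_a$ is \emph{concentrated} on a compact set if $\chi_a\psi_a\simeq0$ for each bounded continuous $\chi$ vanishing on that set.

\begin{lem}\label{loc}
Let $0\le\chi\le1$ be smooth with bounded derivatives, and let the open sets $O,O'$ coincide near $\supp\chi$. Let $A,A'$ be the Dirichlet realizations of $-\frac12\Delta+U$ on $aO$ and of $-\frac12\Delta+U'$ on $aO'$, where $U,U'$ are dominated by a fixed sum of Coulomb potentials. Suppose that $\ii\partial_s\psi_a=aA'\psi_a+r_a$ on $[s_1,s_2]$, where $r_a$ is continuous and $\psi_a$ is continuous and uniformly bounded in the graph norm of $A'$. Then
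\begin{multline*}
 \bigl\|e^{-\ii a(s_2-s_1)A}\chi_a\psi_a(s_1)-\chi_a\psi_a(s_2)\bigr\|\\
 \le\int_{s_1}^{s_2}\|(\nabla\chi)_a\cdot\nabla\psi_a\|\,ds+\int_{s_1}^{s_2}\bigl\|\chi_a\bigl(a(U-U')\psi_a-r_a\bigr)\bigr\|\,ds+O(a^{-1}).
\end{multline*}
The first integral tends to zero if each $\psi_a(s)$ is concentrated on a set where $\chi=1$.
\end{lem}

\begin{proof}
We have $\chi_a\psi_a\in\dom A$, and the estimate is Duhamel's formula. By Hardy's inequality $\nabla\psi_a$ and $\Delta\psi_a$ are bounded in $L^2$. With $\zeta=|\nabla\chi|^2$, partial integration gives
$\int\zeta_a|\nabla\psi_a|^2\le\|\zeta_a\psi_a\|\|\Delta\psi_a\|+O(a^{-1})$.
Since $\zeta=0$ where $\chi=1$, the last assertion follows by dominated convergence.
\end{proof}

Taking $s_2-s_1=t/a$ we see in particular that $e^{-\ii tH_a}\to e^{-\ii tH}$ strongly.

A family $f_a$ of smooth functions of $k'$, possibly with values in a Hilbert space, is called \emph{tame} if $\|\partial^\mu f_a\|\le C_\mu(\log a)^{|\mu|}$ for all $\mu$ and the supports lie in a fixed compact set on which the $k_i$ are nonzero and distinct.

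\begin{lem}\label{cook}
Let $\alpha$ be regular, $w=w^+_{\alpha,j}$, and let $f_a$ be tame. Then $wf_a$ is concentrated at the origin, and for $t=as$ with fixed $s>0$,
\begin{equation}\label{dol}
 e^{-\ii th}wf_a\simeq e^{-\ii t\ep_\alpha}u\otimes M_t\bigl(e^{-\ii\eta'\log t}f_a\bigr).
\end{equation}
If all $s|k_i|<1$ on the compact set containing the supports, then $h$ can be replaced by $h_a$.
\end{lem}

\begin{proof}
For $I=\emptyset$ formula \eqref{dol} is trivial. Otherwise, by \eqref{lens} and \eqref{X}, its right side solves the Schr\"odinger equation for $t\ge as$ with an error $O(t^{-2}\log^2t)$, uniformly in $a$. Integration over $[as,\infty)$ proves \eqref{dol}. Let $\chi=1$ near the origin. Lemma~\ref{loc} with $A=A'=h$ and \eqref{dol} give $\limsup_a\|(1-\chi_a)wf_a\|\le Cs$ for all small $s$, so this limit is zero. The last assertion is Lemma~\ref{loc} with $A=h_a$, $A'=h$ and $\chi\in C_c^\infty(B_1^{N-1})$.
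\end{proof}

\section{Escape of the fastest electron}\label{s3}

Let $0<4\delta<\kappa<1$ and $v>0$, and fix $j$. We call $g\in\gM$ a \emph{packet} if it has finitely many nonzero components, all with $j\in J$, and these are smooth and compactly supported in the set where $\eta_\alpha$ is smooth and
\[
 v\le|k_j|\le(1+\delta)v,\qquad|k_i|\le(1-\kappa)v,\quad i\in I.
\]
Put $s_*=(1+\delta)/v$ and $t_*=as_*$. Choose a smooth cutoff $\chi(x')$ which equals one if all $|x_i|\le1-\kappa/2$ and vanishes if some $|x_i|\ge1-\kappa/4$. For $v\le|k|\le(1+\delta)v$ let $\cU_a(t,k)$ be the unitary solution of
\begin{equation}\label{U}
 \ii\partial_t\,\cU_a=\theta\,e^{\ii th_a}Y(tk,\cdot)e^{-\ii th_a}\,\cU_a,\qquad\cU_a(t_*,k)=1 .
\end{equation}
By \eqref{Y} the generator and its $k$-derivatives are $O(at^{-2})$ for $t\ge t_*$. Hence $\cU_a(\infty,k)$ exists, and the $k$-derivatives of $\cU_a$ are bounded uniformly in $a$ and $t\ge t_*$. We set
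\begin{align*}
 G_a(k)&=\chi_a\sum_\alpha e^{-\ii t_*\ep_\alpha}u\otimes M_{t_*}\bigl(e^{-\ii\eta_\alpha(k,\cdot)\log t_*}g_\alpha(k,\cdot)\bigr),\\
 \widetilde G_a(k)&=\cU_a(\infty,k)\,e^{\ii t_*h_a}e^{-\ii z\log t_*/|k|}\,G_a(k),
\end{align*}
and regard $\widetilde G_a$ as an element of the $j$-th summand of $\gK$.

\begin{prop}\label{esc}
For every packet $g$ one has
\[
 \limsup_{a\to\infty}\|W_a^+\widetilde G_a-W^+g\|\le C_\kappa\,\delta v^{-1}\|g\|,
\]
and $\|\widetilde G_a(k)\|\to\|(\cF^+g)_j(k)\|$ pointwise and boundedly.
\end{prop}

\begin{proof}
By Theorem~\ref{ac}, $\psi_a(s)=e^{-\ii asH}W^+g$ is concentrated on the union of the sets $\{x_K=0,\ x_J\in s\supp g_\alpha\}$. On these sets $\chi=1$ for $0\le s\le s_*$. We apply Lemma~\ref{loc} with $A=H_a$ and $A'=H$. By \eqref{Y},
$a|U-U'|\chi_a\le C_\kappa1_{|x_j|>a}$. Moreover $1_{|x_j|>a}\psi_a(s)\simeq0$ for $s(1+\delta)v<1$, and the remaining $s\le s_*$ fill an interval of length at most $2\delta/v$. Therefore
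\begin{equation}\label{cross}
 \limsup_{a\to\infty}\|e^{-\ii t_*H_a}W^+g-M_{t_*}G_a\|\le C_\kappa\delta v^{-1}\|g\|.
\end{equation}
For $t\ge t_*$ let
\[
 G_a(t,k)=e^{\ii z\log(t/t_*)/|k|}e^{-\ii th_a}\cU_a(t,k)e^{\ii t_*h_a}G_a(k).
\]
This function solves $\ii\partial_tG_a=\bigl(h_a-z/|tk|+\theta Y(tk,\cdot)\bigr)G_a$, and $\|\Delta_kG_a(t)\|\le C\log^2t$ uniformly in $a$. It is smooth in $k$ with values in $\dom h_a$, because $Y(tk,\cdot)$ is smooth on the closure of $B_a^{N-1}$. As $M_tG_a(t)$ is supported in $|x_j|\ge(1+\delta)a$, it belongs to $\dom H_a$, and \eqref{lens} gives
\[
 \|(\ii\partial_t-H_a)M_tG_a(t)\|\le Ct^{-2}\log^2t .
\]
Integrating over $[t_*,\infty)$ and using \eqref{Wa} we find $e^{\ii t_*H_a}M_{t_*}G_a\simeq W_a^+\widetilde G_a$. Together with \eqref{cross} this proves the estimate.

Finally $\|\widetilde G_a(k)\|=\|G_a(k)\|$, and the factor $\chi_a$ in $G_a(k)$ can be dropped in the limit. Terms with the same $J$ are then orthogonal, and terms with different $J$ are concentrated on disjoint sets. This gives the last assertion.
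\end{proof}

To pass from packets to general vectors, consider the dense set of $g\in\gM$ with finitely many nonzero components, each smooth and compactly supported where the $|k_i|$ are positive and distinct. Cut such a $g$ according to the index of the fastest electron and into shells for its speed, and remove thin layers between the shells by smooth cutoffs. For each small $\delta$ this gives $O(\delta^{-1})$ packets $g^{(n)}$. Those with the same $j$ have disjoint supports in $k_j$, and $\kappa$ and a lower bound for $v$ are independent of $\delta$. If the layers are thin enough, then by the Cauchy--Schwarz inequality
\begin{equation}\label{shell}
 \Bigl\|g-\sum_ng^{(n)}\Bigr\|+\delta\sum_n\|g^{(n)}\|=O(\delta^{1/2}).
\end{equation}

\begin{cor}\label{dens}
For all $g,g'\in\gM$ and all $j$,
\[
 \bigl((T_ag)_j(k),(T_ag')_j(k)\bigr)\longrightarrow\bigl((\cF^+g)_j(k),(\cF^+g')_j(k)\bigr)\quad\text{in }L^1(\R^3).
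\]
In particular $\|T_ag\|\to\|g\|$ and $W_a^+T_ag\to W^+g$.
\end{cor}

\begin{proof}
By polarization and density we may take $g=g'$ as in \eqref{shell}. Since $(W_a^+)^*W_a^+\widetilde G_a=\widetilde G_a$, Proposition~\ref{esc} gives $\limsup_a\|T_ag-\sum_n\widetilde G_a^{(n)}\|=O(\delta^{1/2})$. The summands have disjoint supports in $(j,k)$, and their pointwise norms converge. Now let $\delta\to0$. The last assertion follows because $W_a^+(W_a^+)^*$ is an orthogonal projection.
\end{proof}

\section{Motion of the confined electrons}\label{s4}

In this section we fix a regular channel $\alpha=(J,u)$, an index $j\in J$ and a momentum $k_j\neq0$. A billiard ball which starts at the centre of the unit ball with velocity $p\ne0$ has at time $s$ the position
\[
 \xi(s,p)=(-1)^m(s|p|-2m)\,p/|p|\quad\text{if }\bigl|s|p|-2m\bigr|\le1,\quad m=0,1,\dots
\]
Let $\Xi_s(k')\in\R^{3N-3}$ have the components $\xi(s,k_i)$ for $i\in I$ and $0$ for $i\in K$. We shall show that this describes the electrons left behind, on the scale $a$.

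\subsection{Reflection at the wall}

Let $\sh=-\frac12\Delta-Z_\alpha/|y|$ in $L^2(\R^3)$, let $\sh_a$ be its Dirichlet realization in $B_a$, and let $\sw$ be its outgoing wave operator, defined as in Theorem~\ref{ac}. Lemma~\ref{cook} holds for $\sh$ with the same proof. We denote by $P_L$ the projection onto angular momenta $\ell\le L$.

We identify a function $\psi$ on $\R^3$ with the $L^2(\mathbb S^2)$-valued function $r\mapsto r\psi(r\,\cdot)$, and treat $\ell$ as an operator in $L^2(\mathbb S^2)$. Put $\sigma_\ell=\arg\Gamma(\ell+1-\ii Z_\alpha/q)$ and
\[
 \vartheta(q,r)=qr+\frac{Z_\alpha}q\log(2qr)-\frac{\ell\pi}2+\sigma_\ell,\qquad
 c(q)=\ii^\ell e^{-\ii\sigma_\ell-\ii(Z_\alpha/q)\log(2q^2)}.
\]
The expansion in regular Coulomb functions $F_\ell$ reads
\begin{equation}\label{coul}
 \begin{gathered}
 (e^{-\ii t\sh}\sw f)(r)=\sqrt{2/\pi}\int_0^\infty e^{-\ii tq^2/2}F_\ell(q,r)c(q)f(q)\,dq,\\
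 F_\ell(q,r)=\sin\vartheta(q,r)+O\bigl((\ell+1)^2/r\bigr).
 \end{gathered}
\end{equation}
The remainder is uniform for $q$ in compact subsets of $(0,\infty)$ and $r\ge C(\ell+1)^2$. This follows from Gronwall's inequality, since $(\partial_r\vartheta)^{-1/2}e^{\pm\ii\vartheta}$ solve the radial equation with a potential changed by $O((\ell+1)^2r^{-2})$.

Fix a radial cutoff $\chi^0\in C_c^\infty(B_1)$ equal to one near the origin, and put
\[
 E_a(s)=e^{-\ii as\sh_a}\chi_a^0\,\sw,\qquad D_a=e^{2\ii\vartheta(q,a)} .
\]

\begin{lem}\label{wall}
Let $f_a$ be a tame family on $\R^3$, supported in a fixed compact subset of $\{p:0<|s|p|-2m|<1\}$. Then
\begin{equation}\label{refl}
 E_a(s)f_a\simeq e^{-\ii as\sh}\sw D_a^mf_a .
\end{equation}
If in addition $P_Lf_a\simeq0$ for every $L$, then
\begin{equation}\label{pos}
 (y/a)E_a(s)f_a\simeq E_a(s)\bigl(\xi(s,\cdot)f_a\bigr).
\end{equation}
\end{lem}

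\begin{proof}
We may assume that $sq-2m$, $q=|p|$, has one sign on the supports. Removing the angular momenta $\ell>\log^2a$ changes $f_a$ by $O(1/\log a)$ and preserves the bounds on radial derivatives, so we assume that they are absent. For $r/a$ in a compact subset of $(0,\infty)$ the remainder in \eqref{coul} is then $O(a^{-1}\log^4a)$, and the $q$-derivatives of $\vartheta-qr$ and of $\sigma_\ell$ are $O(\log a)$. Let $\psi_n(t)=e^{-\ii t\sh}\sw D_a^nf_a$ for $0\le n\le m$.

We first locate $\psi_n(a\tau)$ for $\tau\in\{0,s\}$ and $(\tau,n)\ne(0,0)$. On the supports write $\tau q-2n=\pm\rho(q)$ with $\rho>0$. In \eqref{coul} we make three changes: we drop the remainder, drop the term $e^{\mp\ii\vartheta}$ of the sine, and replace $r$ by $a\rho(q)$ inside the logarithm. For $r/a$ in a compact subset of $(0,\infty)$ each change costs $O(a^{-1}\log^4a)$ pointwise, hence $o(1)$ in $L^2$. For the second change this follows by partial integration, the phase having a derivative of modulus $r+a\rho$. In the third the amplitude changes by a smooth multiple of $r/a-\rho(q)$, while the phase has the derivative $\pm(r-a\rho)$, so one partial integration again suffices. The result is
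\[
 (\mathsf Tf_a)(r)=\frac1{\sqrt{2\pi}}\int e^{\pm\ii qr-\ii a(\tau q^2/2-2nq)}e^{\ii\lambda_a(q)}\Sigma(q)^{n_\pm}f_a(q)\,dq .
\]
Here $\Sigma=(-1)^\ell e^{2\ii\sigma_\ell}$, $n_+=n$, $n_-=n-1$, and $\lambda_a$ is a real scalar function with derivatives $O(\log a)$. The map $\mathsf T$ is isometric into $L^2(\R)$, and partial integration gives
\begin{equation}\label{rad}
 (r/a)\mathsf Tf_a\simeq\mathsf T(\rho f_a).
\end{equation}
The same holds for powers of $r/a$. Thus $\mathsf Tf_a$ is concentrated on the range of $\rho$. Near that set it approximates $\psi_n(a\tau)$, which has the same norm. Consequently $\psi_n(a\tau)\simeq\mathsf Tf_a$ on the whole half-line.

Now let $\psi=\sum_{n=0}^m\psi_n$. Since $\rho>1$ except when $(\tau,n)=(s,m)$, and $\psi_0(0)$ is concentrated at the origin, we have
\begin{equation}\label{ends}
 1_{B_a}\psi(0)\simeq\chi_a^0\sw f_a,\qquad1_{B_a}\psi(as)\simeq\psi_m(as).
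\end{equation}
In the value $d(t)$ of $\psi(t)$ at $r=a$ the main terms telescope:
\[
 2\ii\sin\vartheta\sum_{n=0}^me^{2\ii n\vartheta}=e^{\ii(2m+1)\vartheta}-e^{-\ii\vartheta}.
\]
For $0\le t\le as$ the two resulting phases have derivatives of modulus at least $a/C$. Their contributions to $d$ and $d'$ are therefore $O(a^{-2}\log^2a)$. By Plancherel's theorem in the variable $q^2/2$, the remainder contributes $O(a^{-1}\log^4a)$ in $H^1(\R_t)$. Hence $\sup\|d\|$ and $\int(\|d\|+\|d'\|)\,dt$, taken over $[0,as]$, tend to zero. Let $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. The restriction of $\psi(t)-d(t)\zeta(r-a)$ to $B_a$ lies in $\dom\sh_a$ and solves the Schr\"odinger equation with an error whose time integral tends to zero. With \eqref{ends} this proves \eqref{refl}.

Finally, multiplication by a component of $\omega\in\mathbb S^2$ changes $\ell$ by $\pm1$, and $e^{\ii(\sigma_{\ell+1}-\sigma_\ell)}\to1$ as $\ell\to\infty$, locally uniformly in $q$. If $P_Lf_a\simeq0$ for all $L$, it follows that $\omega\Sigma^{m_\pm}f_a\simeq(-1)^{m_\pm}\Sigma^{m_\pm}\omega f_a$. For either sign $(-1)^{m_\pm}\rho(q)\omega=\xi(s,q\omega)$. So \eqref{pos} follows from \eqref{rad} and from the first part of the proof, applied to $f_a$ and $\xi(s,\cdot)f_a$.
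\end{proof}

\subsection{Passage of the ion}

An electron of large angular momentum sees only the total charge of the ion. We need this uniformly in the shape of the wave, because the returning wave has length of order $a$.

\begin{lem}\label{pass}
Let $i\in I$, $\widehat H=H^{K\cup\{i\}}$ and $\iota f=u\otimes f$. Let $\mathcal E\subset(0,\infty)$ be a compact interval such that $\ep_\alpha+\mathcal E$ contains no threshold or eigenvalue of $\widehat H$, and put $Q_L=1_{\mathcal E}(\sh)(1-P_L)$. Then
\[
 \lim_{L\to\infty}\ \sup_{t\in\R}\bigl\|\bigl(e^{-\ii t\widehat H}\iota-\iota e^{-\ii t(\ep_\alpha+\sh)}\bigr)Q_L\bigr\|=0 .
\]
\end{lem}

\begin{proof}
We have $\widehat H\iota-\iota(\ep_\alpha+\sh)=X\iota$. With $x=(x_K,y)$, estimate \eqref{X} and Hardy's inequality give
\begin{equation}\label{wX}
 \|\langle x\rangle X\iota f\|\le C\|\langle y\rangle^{-1}f\|_{H^1}\le C\|\langle y\rangle^{-1}(\sh+\ii)f\| .
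\end{equation}
In particular $X\iota(\sh+\ii)^{-1}$ is compact. By the resolvent identity and approximation, $F(\widehat H)\iota-\iota F(\ep_\alpha+\sh)$ is compact for all $F\in C_c(\R)$. Choose $F=1$ on $\ep_\alpha+\mathcal E$, supported away from thresholds and eigenvalues. Since $Q_L\to0$ strongly, $\|(1-F(\widehat H))\iota Q_L\|\to0$. It therefore suffices to estimate the operator in the lemma after multiplication by $F(\widehat H)$ from the left.

By the limiting absorption principle $\langle x\rangle^{-1}F(\widehat H)$ is $\widehat H$-smooth in the sense of Kato, see \cite[Section XIII.7]{RS}. Duhamel's formula and \eqref{wX} bound the square of the remaining norm, on a unit vector $f$, by
\begin{multline*}
 C\int_\R\|\langle y\rangle^{-1}e^{-\ii t\sh}(\sh+\ii)Q_Lf\|^2dt\\
 \le C\sup_{\lambda\in\mathcal E}\bigl\|(1-P_L)\langle y\rangle^{-1}\operatorname{Im}(\sh-\lambda-\ii0)^{-1}\langle y\rangle^{-1}\bigr\| .
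\end{multline*}
The weighted resolvent is compact and norm continuous in $\lambda$, so the right side tends to zero.
\end{proof}

\subsection{Several confined electrons}

With $b$ from \eqref{b} we define isometries $\Lambda_af=w^+_{\alpha,j}(e^{-\ii b\log a}f)$ on $L^2(\R^{3|I|})$. By Lemma~\ref{cook} and density, $\Lambda_af$ is concentrated at the origin.

\begin{prop}\label{bill}
For all $s>0$, $f\in L^2(\R^{3|I|})$ and bounded continuous $\varphi$,
\[
 \varphi_a\,e^{-\ii ash_a}\Lambda_af\simeq e^{-\ii ash_a}\Lambda_a\bigl((\varphi\circ\Xi_s)f\bigr).
\]
\end{prop}

\begin{proof}
For $I=\emptyset$ this is contained in Lemma~\ref{cook}. Let $I\neq\emptyset$, put $\gamma(x)=\sum_{i,l\in I,\,i<l}|x_i-x_l|^{-1}$, and define
\[
 \Psi_a(s)f=e^{-\ii as\ep_\alpha}\,u\otimes E_a(s)^{\otimes I}\bigl(e^{-\ii(b+\gamma)\log a}f\bigr).
\]
This is an orbit of $h_a^0=H^K+\sum_{i\in I}\sh_{a,i}$. For $f$ supported in a fixed compact set its graph norm is at most $C\|f\|$.

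\emph{Step 1: The comparison system.} For $i\in I$ the function $k_i\times\nabla_{k_i}(b+\gamma)$ of $k'$ is real analytic on the connected open set where the $k_l$, $l\in J$, are distinct. It is unbounded as $k_i\to k_j\ne0$, so it is nonzero almost everywhere. Partial integration along rotations of $k_i$ and density show that
\begin{equation}\label{ang}
 P_L^{(i)}e^{-\ii(b+\gamma)\log a}f\simeq0\qquad\text{for all }L\text{ and all }f\in L^2 .
\end{equation}
We may thus apply \eqref{pos} in each variable, treating the other variables as part of the space of values. By density $(x_i/a)\Psi_a(s)f\simeq\Psi_a(s)(\xi(s,k_i)f)$ for all $f\in L^2$. The factor $u$ is concentrated at the origin. Iteration and polynomial approximation give
\begin{equation}\label{ego}
 \varphi_a\Psi_a(s)f\simeq\Psi_a(s)\bigl((\varphi\circ\Xi_s)f\bigr).
\end{equation}
It is therefore enough to prove
\begin{equation}\label{goal}
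 e^{-\ii ash_a}\Lambda_af\simeq\Psi_a(s)f_s,\qquad
 f_s=\exp\Bigl(-\ii\gamma\log s_0-\ii\int_{s_0}^s\gamma\circ\Xi_\tau\,d\tau\Bigr)f .
\end{equation}
The phase does not depend on $s_0>0$ as long as all $s_0|k_i|<1$. For tame $f$ and such small $s=s_0$, formula \eqref{goal} follows from Lemma~\ref{cook}, applied to $h_a$ and to each $\sh_{a,i}$.

For almost every $k'$ the following holds: no two $k_i$ are collinear, the ratios $|k_i|/|k_l|$, $i\ne l$, are irrational, no $s|k_i|$ is an integer, and $\ep_\alpha+|k_i|^2/2$ is neither a threshold nor an eigenvalue of $H^{K\cup\{i\}}$. Then the billiard balls do not meet at positive times, and in particular they pass the origin at different times. By linearity and density we may assume that $f$ is supported in an arbitrarily small compact neighbourhood $\mathcal N$ of such a point. We can then divide $[s_0,s]$ into finitely many intervals $[s_1,s_2]$ of the two kinds treated below. On each of them we show
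\begin{equation}\label{stepid}
 e^{-\ii a(s_2-s_1)h_a}\Psi_a(s_1)f_{s_1}\simeq\Psi_a(s_2)f_{s_2},\qquad f\in L^2(\mathcal N).
\end{equation}

\emph{Step 2: No passage.} Suppose that the $\xi(\tau,k_i)$ are nonzero and distinct for $\tau\in[s_1,s_2]$ and $k'\in\mathcal N$. Choose $\chi$ equal to one at all these points $\Xi_\tau(k')$ and supported close to them. Apply Lemma~\ref{loc} with $A=h_a$, $A'=h_a^0$ and $\psi_a(\tau)=\Psi_a(\tau)f_\tau$, so that $r_a=\Psi_a(\tau)((\gamma\circ\Xi_\tau)f_\tau)$. Uniformly on $\supp\chi$,
\[
 a(U-U')(ax)\longrightarrow\gamma(x)+\sum_{i\in I}\sum_{l\in K}\bigl(|x_i-x_l|^{-1}-|x_i|^{-1}\bigr),
\]
and the double sum vanishes for $x_K=0$. By \eqref{ego} and dominated convergence both integrals in Lemma~\ref{loc} tend to zero. This gives \eqref{stepid}.

\emph{Step 3: One passage.} Suppose that, for some $r_0<1/4$ and all $k'\in\mathcal N$, ball $i$ stays within $r_0$ of the origin and passes it at the time $2m/|k_i|\in(s_1,s_2)$, while the other balls keep a distance $4r_0$ from the origin and from each other. Cut $f$ into $O(\delta^{-1})$ pieces with disjoint supports, on each of which $|k_i|$ varies by at most $\delta$. As in \eqref{shell}, it suffices to prove \eqref{stepid} for one piece, again called $f$, with an error $C\delta\|f\|+o(1)$, where $C$ does not depend on $\delta$ or the piece.

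The passage times of this piece lie in the interior of an interval $[s_-,s_+]$ of length $O(\delta)$. Outside this interval Step 2 applies. Since $\|f_{s_+}-f_{s_-}\|\le C\delta\|f\|$, we may freeze $f_\tau$ at $f'=f_{s_-}$ inside it. Define $\Psi_a'(\tau)$ like $\Psi_a(\tau)$, but with $e^{-\ii a\tau\sh}\sw D_a^m$ as the $i$-th factor. By \eqref{refl} and density, $\Psi'_a(s_\pm)f'\simeq\Psi_a(s_\pm)f'$. Let $A'=H^{K\cup\{i\}}+\sum_{l\in I\setminus\{i\}}\sh_{a,l}$. Lemma~\ref{pass} and \eqref{ang} give
\[
 e^{-\ii a(s_+-s_-)A'}\Psi_a'(s_-)f'\simeq\Psi_a'(s_+)f' .
\]
We compare this orbit of $A'$, whose graph norm is at most $C\|f\|$, with $A=h_a$. Choose $\chi$ independent of $\delta$ and equal to one at all $\Xi_\tau(k')$, $\tau\in[s_1,s_2]$, $k'\in\mathcal N$. On its support let the electrons in $K\cup\{i\}$ be within $2r_0$ of the origin, and the others at least $3r_0$ from the origin and from each other. Then $a|U-U'|\chi_a\le C$, so both integrals in Lemma~\ref{loc} are at most $C\delta\|f\|$. At the times $s_\pm$ the factor $\chi_a$ can be dropped by \eqref{ego}. This is the required estimate.
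\end{proof}

\section{Convergence of wave and scattering operators}\label{s5}

Let $\Theta_a$ be the multiplication operator in $\gM$ which, where $j$ is the fastest electron of $J$, is given by
\begin{equation}\label{Theta}
 \Theta_a=b\,\log\frac a{|k_j|}+\theta\int_{1/|k_j|}^\infty b_s\,ds,\qquad
 b_s=\sum_{i\in I}\Bigl(\frac1{|sk_j-\xi(s,k_i)|}-\frac1{|sk_j|}\Bigr),
\end{equation}
with $b$ from \eqref{b}. It is even in $k$ and vanishes if $|J|=1$. We put $\cJ_a^\pm=\cF^\pm e^{\mp\ii\Theta_a}$.

\begin{thm}\label{wave}
For every $g\in\gM_{\rm reg}$ one has $W_a^\pm\cJ_a^\pm g\to W^\pm g$ and $T_ag\simeq\cJ_a^+g$.
\end{thm}

\begin{proof}
By time reversal it suffices to consider the upper sign. Let $g\in\gM_{\rm reg}$ be a packet and fix $k=k_j$. From \eqref{b} and Lemma~\ref{cook} we get
\[
 e^{\ii t_*h_a}e^{-\ii z\log t_*/|k|}G_a(k)\simeq\sum_\alpha\Lambda_a\bigl(e^{-\ii b\log s_*}g_\alpha(k,\cdot)\bigr),
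\]
where $\Lambda_a$ and $b$ depend on $\alpha$. In the variable $s=t/a\ge s_*$ the generator in \eqref{U} is $\theta\mathcal Y_a(s)$, where
\[
 \mathcal Y_a(s)=e^{\ii ash_a}\,aY(ask,\cdot)\,e^{-\ii ash_a},\qquad\|\mathcal Y_a(s)\|\le Cs^{-2}.
\]
Uniformly for $x'\in B_1^{N-1}$ we have $aY(ask,ax')\to\sum_{i\ne j}(|sk-x_i|^{-1}-|sk|^{-1})$. Proposition~\ref{bill} therefore yields $\mathcal Y_a(s)\Lambda_af\simeq\Lambda_a(b_sf)$ for all $f$. Put $f^s=\exp(-\ii\theta\int_{s_*}^sb_\tau\,d\tau)f$. By Duhamel's formula and dominated convergence,
\[
 \|\cU_a(\infty,k)\Lambda_af-\Lambda_af^\infty\|\le\int_{s_*}^\infty\|\mathcal Y_a(s)\Lambda_af^s-\Lambda_a(b_sf^s)\|\,ds+o(1)\to0 .
\]
Integrating over $k$, again with dominated convergence, we conclude that
\[
 \widetilde G_a\simeq\cF^+\exp\Bigl(-\ii b\log(as_*)-\ii\theta\int_{s_*}^\infty b_s\,ds\Bigr)g .
\]
On the support of $g$ we have $b_s=b/s$ for $s\le s_*$. So this phase differs from $\Theta_a$ by $(1-\theta)b\log(s_*|k_j|)$, which is bounded by $C_\kappa\delta/v$. With Proposition~\ref{esc} it follows that
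\[
 \limsup_{a\to\infty}\|W_a^+\cJ_a^+g-W^+g\|\le C_\kappa\delta v^{-1}\|g\| .
\]
By \eqref{shell} and density the first assertion holds for all $g\in\gM_{\rm reg}$. In particular $\|W_a^+\cJ_a^+g\|\to\|g\|=\|\cJ_a^+g\|$. As $W_a^+$ is a partial isometry, this implies $\cJ_a^+g\simeq(W_a^+)^*W_a^+\cJ_a^+g\simeq T_ag$.
\end{proof}

We now obtain the main result.

\begin{thm}\label{main}
Let $\theta\in\{0,1\}$ and assume that all channels are regular. This holds if $N\le3$, or if no $H^K$ with $|K|\le N-2$ has an eigenvalue at a threshold. Then
\[
 \lim_{a\to\infty}\bigl\|S_a\cF^-e^{\ii\Theta_a}f-\cF^+e^{-\ii\Theta_a}Sf\bigr\|=0,\qquad f\in\gM .
\]
In particular $e^{\ii\Theta_a}(\cF^+)^*S_a\cF^-e^{\ii\Theta_a}\to S$ strongly.
\end{thm}

\begin{proof}
Since $W^-=W^+S$, Theorem~\ref{wave} gives, with no assumption on the other channels,
\begin{equation}\label{ST}
 S_a\cJ_a^-f\simeq(W_a^+)^*W^-f=T_aSf,\qquad f\in\gM_{\rm reg}.
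\end{equation}
If $Sf\in\gM_{\rm reg}$, then also $T_aSf\simeq\cJ_a^+Sf$.
\end{proof}

Quantities which do not resolve the slower free electrons converge without any assumption. For a channel $\alpha=(\{j\},u)$ let $\iota_\alpha f=f\otimes u$, placed in the $j$-th summand of $\gK$. For a function $\Phi$ on $\R^3\times\R$ let $\widetilde\Phi$ be multiplication in $\gM$ by $\Phi(k_j,E-|k_j|^2/2)$, where $j$ is the fastest electron.

\begin{thm}\label{incl}
Let $N\ge2$, $\theta\in\{0,1\}$ and the nuclei be arbitrary, and let $\alpha,\beta$ be channels with one free electron. Then the following holds as $a\to\infty$.
\begin{itemize}
\item[\rm(i)] $\iota_\beta^*S_a\iota_\alpha\to S_{\beta\alpha}$ strongly.
\item[\rm(ii)] For $f$ in the channel $\alpha$, the momentum density $\|(S_a\iota_\alpha f)_j(k)\|^2$ of the external electron converges in $L^1(\R^3)$ to the exact momentum density $\|(\cF^+Sf)_j(k)\|^2$ of the fastest electron.
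\item[\rm(iii)] Let $\Phi$ be a bounded Borel function, continuous outside a closed set $\mathcal Z$ with $\widetilde{1_{\mathcal Z}}=0$. Then
$\iota_\beta^*S_a^*\Phi(k,h_a)S_a\iota_\alpha\to(S^*\widetilde\Phi S)_{\beta\alpha}$ strongly.
\end{itemize}
\end{thm}

\begin{proof}
The channels $\alpha$ and $\beta$ are regular, and on them $\cJ_a^\pm$ equals $\iota_\alpha$ and $\iota_\beta$. So (ii) follows from \eqref{ST} and Corollary~\ref{dens}. For (i) it suffices to show
\begin{equation}\label{comp}
 \iota_\beta^*T_ag\to g_\beta,\qquad g\in\gM .
\end{equation}
Let $g'$ be an everywhere positive function in the channel $\beta$, whose free electron we call $j$. Then $T_ag'\to\iota_\beta g'$ by Theorem~\ref{wave}, and Corollary~\ref{dens} gives $g'\,\iota_\beta^*T_ag\to g'g_\beta$ in $L^1$. Hence $\iota_\beta^*T_ag\to g_\beta$ locally in measure. These functions are dominated by $\|(T_ag)_j(\cdot)\|$, which converges in $L^2$. This proves \eqref{comp}.

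For (iii) we claim that
\begin{equation}\label{inter}
 \Phi(k,h_a)T_ag\simeq T_a\widetilde\Phi g,\qquad g\in\gM .
\end{equation}
If $\Phi$ depends only on $k$, expand the squared norm of the difference and use Corollary~\ref{dens}. If $\Phi(k,\ep)=F(|k|^2/2+\ep)$ with $F\in C_c(\R)$, use the intertwining relations and the strong convergence $F(H_a)\to F(H)$. The functions satisfying \eqref{inter} form a uniformly closed algebra, which therefore contains $C_c(\R^4)$. For general $\Phi$ choose $\Phi_0\in C_c(\R^4\setminus\mathcal Z)$ with $\widetilde\Phi_0g$ close to $g$, and apply \eqref{inter} to $\Phi_0$ and $\Phi\Phi_0$. This proves the claim. With \eqref{ST} and Corollary~\ref{dens} we obtain
\[
 S_a^*\Phi(k,h_a)S_a\iota_\alpha f\simeq(W_a^-)^*W_a^+T_a\widetilde\Phi Sf\simeq(W_a^-)^*W^-S^*\widetilde\Phi Sf ,
\]
and (iii) follows from the time reversed form of \eqref{comp}.
\end{proof}

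\begin{rem}
Let the initial state $u$ belong to a simple eigenvalue below the essential spectrum of $h$. It may then be replaced by the corresponding pseudostate, which converges to $u$. After this replacement the operators in (i) and (iii) with $\beta=\alpha$ commute with the incident energy. Their strong convergence means that each partial wave matrix element converges in mean square on bounded energy intervals, without any smoothing. So pseudoresonances of a given height occupy a part of such an interval whose measure tends to zero.
\end{rem}

\section{Finitely many channels and two-electron systems}\label{s6}

\subsection{$R$-matrix representation}

A calculation retains only finitely many external channels $c=(j,n,\ell,m)$, with channel functions $\phi_c=Y_{\ell m}(x_j/|x_j|)\phi_n(x')$, where $Y_{\ell m}$ are the spherical harmonics. Let $H_{a,\nu}$ be obtained by restricting the form of $H_a$ to those $\psi\in H_0^1(\Omega_a)$ which in the $j$-th external region are sums of terms $|x_j|^{-1}y_c(|x_j|)\phi_c$ with $n,\ell\le\nu$. Define $W^\pm_{a,\nu}$ as in \eqref{Wa} on the retained channels and as zero on the others, and let $S_{a,\nu}=(W^+_{a,\nu})^*W^-_{a,\nu}$.

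\begin{prop}\label{fin}
For every $f\in\gM_{\rm reg}$,
\[
 \lim_{a\to\infty}\limsup_{\nu\to\infty}\|(S_{a,\nu}-S_a)\cJ_a^-f\|=0 .
\]
\end{prop}

\begin{proof}
Fix $a$. The channel expansion of $\psi\in H_0^1(\Omega_a)$ converges in $H^1$ on each external region. An extension operator in the variable $x_j$ turns its remainder into a small element of $H_0^1(\R^3\times B_a^{N-1})$, which we subtract from $\psi$. Thus the form domains of the $H_{a,\nu}$ increase to a dense subspace of $H_0^1(\Omega_a)$. The resolvents, and hence the unitary groups, converge strongly. Cook's estimate after \eqref{Wa} is uniform in $\nu$, so $W^\pm_{a,\nu}\to W_a^\pm$ strongly and $S_{a,\nu}\to S_a$ weakly. Since these are contractions,
\[
 \limsup_{\nu\to\infty}\|(S_{a,\nu}-S_a)\cJ_a^-f\|^2\le\|f\|^2-\|S_a\cJ_a^-f\|^2 .
\]
The right side tends to zero by \eqref{ST} and Corollary~\ref{dens}.
\end{proof}

\begin{rem}
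For $\theta=0$ the operator $H_{a,\nu}$ is a coupled system with finite deficiency indices in the sense of \cite[Section 5]{BNRRW}. The internal space is $L^2(B_a^N)$, the boundary maps are $\Gamma_0\psi=(y_c(a))_c$ and $\Gamma_1\psi=-\frac12(y_c'(a))_c$, and $\ker\Gamma_0$ gives the Dirichlet operator, which is the Friedrichs extension. The external Weyl function $\tau(E)$ is diagonal, and its entries are one half of the logarithmic derivatives at $a$ of the outgoing or decaying Coulomb waves. By \cite[Theorem 5.5]{BNRRW} the scattering matrix is, up to the phases of a charged hard sphere, $(\ii-R(E))(\ii+R(E))^{-1}$ with
\[
 R(E)=\sum_n\frac{(\,\cdot\,,\gamma_n)\gamma_n}{\lambda_n-E},\qquad\gamma_n=\sqrt{\operatorname{Im}\tau(E)}\,\Gamma_0\psi_n .
\]
Here $\lambda_n$ and $\psi_n$ are the eigenvalues and eigenfunctions for the boundary condition $\Gamma_1\psi+\operatorname{Re}\tau(E)\Gamma_0\psi=0$, and $E$ is not one of the $\lambda_n$. Through Proposition~\ref{fin} and Theorem~\ref{main} this series determines the exact scattering operator, including the ionization channels which the model does not contain.
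\end{rem}

\subsection{The step function}

Let $N=2$, so that the target is, for example, hydrogen, $\mathrm{He}^+$ or $\mathrm H_2^+$. Let $f\in\gM$ describe an electron incident on a bound state, for instance in a singlet or triplet combination. The exact ionization amplitude $g(k,p)$ is the component of $Sf$ with $J=\{1,2\}$. The truncated system yields the amplitudes
\[
 A_{a,n}(k)=\bigl((S_a\cF^-f)_1(k),\phi_n\bigr)
\]
for the excitation of pseudostates. Let $\widehat\phi_n=(w^+)^*\phi_n$, where $w^+$ is the wave operator of the target. Thus $\widehat\phi_n(p)$ is the overlap of $\phi_n$ with the continuum state of outgoing momentum $p$.

\begin{cor}\label{step}
As $a\to\infty$,
\[
 e^{\ii\Theta_a(k,p)}\sum_nA_{a,n}(k)\widehat\phi_n(p)\longrightarrow
 \begin{cases}g(k,p),&|p|<|k|,\\0,&|p|>|k|,\end{cases}
 \qquad\text{in }L^2(\R^6).
\]
Moreover, for every $\Phi$ as in Theorem~\ref{incl}{\rm(iii)},
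\[
 \sum_{\ep_n>0}\int\Phi(k,\ep_n)|A_{a,n}(k)|^2dk\longrightarrow\iint_{|p|<|k|}\Phi\bigl(k,\tfrac12|p|^2\bigr)|g(k,p)|^2\,dp\,dk .
\]
\end{cor}

\begin{proof}
The first assertion follows by applying $(w^+)^*$ to the first component in Theorem~\ref{main}. Since the target has only negative eigenvalues, \eqref{inter} applies to $\Phi1_{\ep>0}$. The second assertion then follows from \eqref{ST} and Corollary~\ref{dens}.
\end{proof}

For $\Phi=1_{\ep>|k|^2/2}$ the limit is zero, so pseudostates carrying more than half of the total energy are asymptotically not excited. Below half of the total energy the exact distribution is obtained. This is the hypothesis of \cite{Br1,Br2} for box-based close coupling, and it rules out the symmetric limit expected in \cite{BC} for this method.

\begin{rem}
The phase in Corollary~\ref{step} cannot be omitted. The function $b$ has nonzero gradient almost everywhere, so without $e^{\ii\Theta_a}$ the ionization amplitudes tend weakly to zero, while their moduli converge to the exact ones. In this sense both the objection in \cite{SBP} and the observed convergence of cross sections are correct. The corollary says nothing about the null set $|p|=|k|$, where according to Stelbovics \cite{St} one should find one half of the true amplitude.
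\end{rem}

\end{document}
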